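\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title[Fenchel-Willmore inequality below the critical exponent]{Fenchel-Willmore inequality below the critical exponent in manifolds with non-negative intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed $n$-dimensional submanifold, of any codimension, in a complete manifold with non-negative $(n-1)$-Ricci curvature and Euclidean volume growth. We show that the sharp Fenchel-Willmore bound for the $L^n$ mean of the mean curvature holds for the $L^p$ mean whenever $p\ge 5/3$. It holds in fact down to an explicit exponent, which tends to $1$ as $n\to\infty$ in fixed codimension. We also prove the sharp $L^2$ Michael-Simon inequality in this setting, and show that in high dimensions it fails under non-negative $n$-Ricci curvature.
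\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed $n$-dimensional submanifold immersed in $\R^{n+m}$, with normalized mean curvature vector $\sigma=\frac1n\tr\mathrm{II}$. A classical theorem, due to Fenchel \cite{Fenchel} for curves, to Willmore \cite{Willmore} for surfaces and to Chen \cite{Chen} in general, says that $\int_\Sigma|\sigma|^n\ge|\Sp^n|$.

Now let the ambient space be a complete non-compact manifold $(M^{n+m},g)$. We write $\Ric_k\ge0$ if $\sum_{i=1}^k\langle\bar R(v,e_i)e_i,v\rangle\ge0$ for all orthonormal $v,e_1,\dots,e_k$. This condition weakens as $k$ increases, from non-negative sectional curvature to non-negative Ricci curvature. Under it the asymptotic volume ratio
$$\theta=\lim_{r\to\infty}\frac{|B(o,r)|}{|\mathbb B^{n+m}|\,r^{n+m}}\in[0,1]$$
is defined. The Riemannian Fenchel-Willmore inequality reads
\begin{equation}\label{FW}
\int_\Sigma|\sigma|^n\ge\theta|\Sp^n|.
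\end{equation}
Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved it for boundaries of domains when the Ricci curvature is non-negative. For non-negative sectional curvature it can be deduced from the tube estimate of Heintze and Karcher \cite{HK}. Ji and Kwong \cite{JK} proved it, and analyzed equality, under $\Ric_k\ge0$ with $k=\min(n,m-1)$ for $m>1$ and $k=n$ for $m=1$. Pan and Yi \cite{PY} then showed that $\Ric_n\ge0$ always suffices, and Kwong, Lee and Ricci \cite{KLR} added curvature remainder terms.

All of these results concern the scale-invariant exponent $n$. Inequality \eqref{FW} is the case $p=n$ of
\begin{equation}\label{Lp}
\left(\frac1{|\Sigma|}\int_\Sigma|\sigma|^p\right)^{1/p}\ge\left(\frac{\theta|\Sp^n|}{|\Sigma|}\right)^{1/n},
\end{equation}
which becomes stronger as $p$ decreases. At $p=1$ it is a Minkowski inequality with no convexity assumption. For $p<1$ it is false, as one sees by rounding off the edges of a cube.

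Several cases with $p<n$ are known. In Euclidean space, the case $p=2$ follows from the sharp $L^2$ Michael-Simon inequality of Case and Mengesha \cite{CM}. For embedded surfaces in $\R^3$, the case $p=1$ was asked in \cite{DHMT} and recently settled in \cite{LL, LW, X}. For boundaries of domains in non-negative Ricci curvature, Benatti, Fogagnolo and Mazzieri \cite{BFM} proved a sharp Minkowski inequality in which the area of the outward minimizing hull replaces $|\Sigma|$. For general submanifolds of curved spaces, \eqref{Lp} is known with smaller constants: for $p=1$ by Brendle \cite{Brendle} and, under $\Ric_{n-1}\ge0$, by \cite{KLR}; and for $p=2$, $m=1$, under $\Ric_n\ge0$, by Deng \cite{Deng}.

We prove \eqref{Lp} with the sharp constant in every dimension and codimension, in a range that extends below $p=2$. Put $\ell=\max(m,2)$, let $T$ be the first coordinate of a uniformly distributed point of $\Sp^{\ell-1}$, and define
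\begin{equation}\label{exponent}
c_i=\E\,T_+^i=\frac{\Gamma(\frac\ell2)\Gamma(\frac{i+1}2)}{2\sqrt\pi\,\Gamma(\frac{\ell+i}2)},\qquad
\Lambda=\frac{c_{n-1}^{\,n/(n-1)}}{c_n},\qquad
p_{n,m}=\frac{n}{1+(n-1)\Lambda}.
\end{equation}

\begin{theorem}\label{thm Lp}
Let $n\ge2$ and $m\ge1$. Let $(M^{n+m},g)$ be complete and non-compact, with $\Ric_{n-1}\ge0$ and $\theta>0$. Then every closed immersed submanifold $\Sigma^n$ satisfies \eqref{Lp} for all $p\ge p_{n,m}$. Moreover
$$1<p_{n,m}<\frac53\quad\text{for all }n,m,\qquad p_{n,m}=1+O\Big(\frac{\log n}{n}\Big)\quad\text{for fixed }m.$$
\end{theorem}

For example, $p_{2,1}=p_{2,2}=2\pi^2/(\pi^2+4)\approx1.42$. To our knowledge, the range $p<2$ is new even in Euclidean space when $(n,m)\ne(2,1)$. Lowering the exponent creates no new extremals.

\begin{theorem}\label{thm equality}
In Theorem \ref{thm Lp}, equality holds for some $p\ge p_{n,m}$ if and only if $|\sigma|$ is constant and equality holds in \eqref{FW}. This occurs for every $n\ge2$, $m\ge1$ and $\theta\in(0,1]$.
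\end{theorem}

At $p=2$ the inequality has a functional form, which reduces to \eqref{Lp} for $f=1$.

\begin{theorem}\label{thm Sobolev}
Let $n\ge3$, let $M$ be as in Theorem \ref{thm Lp}, and let $\Sigma^n$ be any immersed submanifold without boundary. Then for all $f\in C_c^\infty(\Sigma)$,
\begin{equation}\label{Sob}
\int_\Sigma\Big(|\nabla f|^2+\frac{n(n-2)}4|\sigma|^2f^2\Big)\ge\frac{n(n-2)}4\big(\theta|\Sp^n|\big)^{\frac2n}\Big(\int_\Sigma|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}.
\end{equation}
The constant is sharp for every $n$, $m$ and $\theta$.
\end{theorem}

The Euclidean case is due to Case and Mengesha \cite{CM}. See also Xu and Zhu \cite{XZ} for minimal immersions in Euclidean space.

Our starting point is Brendle's form of the Alexandrov-Bakelman-Pucci method \cite{Brendle}, with the Jacobian estimate of \cite{KLR}. We use a radial weight on the target, as in the transport arguments of \cite{CNV, XZ}. This gives one inequality for each weight and each function $u$ on $\Sigma$. The choice $u=0$ returns \eqref{FW}, and the work lies in choosing better. For Theorem \ref{thm Lp} we prescribe $\Delta u$ as the optimal nonlinear function of $|\sigma|$, and reduce the problem to a concavity property in one variable. For Theorem \ref{thm Sobolev} we take $u$ to be a power of an extremal function, and the fiber integral can then be computed exactly.

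We next discuss the curvature assumption. The condition $\Ric_{n-1}\ge0$ follows from non-negative sectional curvature, and from the hypothesis of \cite{JK} when $2\le m\le n$. It is one step stronger than the condition $\Ric_n\ge0$ that suffices for \eqref{FW}. Deng \cite{Deng} proved an inequality of the form \eqref{Sob}, with a non-sharp constant, for closed hypersurfaces under $\Ric_n\ge0$. For the sharp constant the extra step cannot be removed.

\begin{theorem}\label{thm counter}
For every sufficiently large $n$ there are a complete metric on $\R^{n+1}$ with positive Ricci curvature and $\theta>0$, a closed embedded hypersurface $\Sigma$, and a function $f\in C^\infty(\Sigma)$ for which \eqref{Sob} fails.
\end{theorem}

Two questions are left open. We do not know whether \eqref{Lp} holds in general for $1\le p<p_{n,m}$. Nor do we know whether it holds for some $p<n$ under $\Ric_n\ge0$ alone, since the function in Theorem \ref{thm counter} is not constant.

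Along mean curvature flow $\frac d{dt}|\Sigma_t|=-n^2\int_{\Sigma_t}|\sigma|^2$. Integrating \eqref{Lp} with $p=2$ therefore gives a sharp counterpart, in all codimensions, of \cite[Corollary 1.6]{Deng}.

\begin{corollary}
In the setting of Theorem \ref{thm Lp}, a smooth mean curvature flow starting from $\Sigma$ exists for time at most $\frac1{2n}\big(|\Sigma|/(\theta|\Sp^n|)\big)^{2/n}$.
\end{corollary}

Theorems \ref{thm Lp} and \ref{thm Sobolev} are proved in Sections \ref{sec Lp} and \ref{sec Sobolev}. Section \ref{sec equality} treats equality, and Section \ref{sec counter} contains the construction for Theorem \ref{thm counter}.

\section{Proof of the $L^p$ Fenchel-Willmore inequality}\label{sec Lp}

Let $M$ be as in Theorem \ref{thm Lp} and put $N=n+m$. We write $\bar D$ for the connection of $M$, and $\nabla$, $\Delta$ for the gradient and Laplacian of $\Sigma$. In the first two lemmas, $\Sigma$ is an immersed $n$-manifold without boundary whose image is bounded, and $u\in C^\infty(\Sigma)$ has compact sublevel sets.

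For $(x,y)\in T^\perp\Sigma$ and $r>0$, set $\xi=\nabla u(x)+y$ and $\Phi_r(x,y)=\exp_x(r\xi)$. Let $A_r$ be the set of $(x,y)$ such that
$$u(x')+\frac1{2r}d\big(x',\Phi_r(x,y)\big)^2\ge u(x)+\frac r2|\xi|^2\qquad\text{for all }x'\in\Sigma.$$
The following estimate is due to Brendle \cite{Brendle} for non-negative sectional curvature, and to \cite{KLR} under our assumption. We recall the argument of \cite{KLR}.

\begin{lemma}\label{lem Jacobian}
On $A_r$ we have $|\det D\Phi_r|\le r^m\big(1+r(\frac1n\Delta u-\langle\sigma,y\rangle)\big)_+^n$.
\end{lemma}

\begin{proof}
Taking $x'=x$ shows that $\gamma(s)=\exp_x(s\xi)$ is minimizing on $[0,r]$. Fix $t\in(0,r)$ and put $z=\gamma(t)$, which is not in the cut locus of $x$. We have
$$\frac{d(x',\gamma(r))^2}{r}\le\frac{d(x',z)^2}{t}+\frac{d(z,\gamma(r))^2}{r-t},$$
with equality at $x'=x$. Hence $x$ minimizes $G=tu+\frac12d(\cdot,z)^2$ on $\Sigma$, and $\nabla^2G(x)\ge0$.

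Near $x$ let $X=-\bar D\frac12d(\cdot,z)^2$, so that $\exp_{x'}X(x')=z$. The field $Z(x',y')=t(\nabla u(x')+y')-X(x')$ vanishes at $(x,y)$, so $D\Phi_t=D(\exp_x)_{t\xi}\circ DZ$ there. The tangential part of $Z$ is $\nabla G$, and the derivative of $Z$ along the fiber is $t\,\mathrm{Id}$. Bishop's inequality $|\det D(\exp_x)_{t\xi}|\le1$ now gives
$$|\det D\Phi_t|\le t^m\det\nabla^2G\le t^m(\Delta G/n)^n.$$

Let $E_1,\dots,E_n$ be the parallel transport along $\gamma$ of an orthonormal basis of $T_x\Sigma$. The index lemma, applied to the fields $(1-s/t)E_i$, gives
$$\Delta G\le t\Delta u-tn\langle\sigma,y\rangle+n-t\int_0^t\Big(1-\frac st\Big)^2\sum_{i=1}^n\langle\bar R(\gamma',E_i)E_i,\gamma'\rangle\,ds.$$
Choose the basis so that $E_1,\dots,E_{n-1}\perp\gamma'$. The curvature sum is then a convex combination of an $(n-1)$-Ricci and an $n$-Ricci curvature in the direction $\gamma'$, so it is non-negative. Now let $t\to r$.
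\end{proof}

\begin{lemma}\label{lem weight}
For every integer $l\ge m$ and every continuous $w:[0,\infty)\to[0,\infty)$,
$$\theta\int_{\R^{n+l}}w(|\xi|)\,d\xi\le\int_\Sigma\int_{\R^l}w\Big(\sqrt{|\nabla u|^2+|y|^2}\Big)\Big(\frac{\Delta u}n+|\sigma|y_1\Big)_+^n\,dy\,d\mathrm{vol}_\Sigma.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $w$ is supported in $[0,R]$. It suffices to treat $l=m$, since the general case follows by using the weight $s\mapsto\int_{\R^{l-m}}w(\sqrt{s^2+|v|^2})\,dv$.

Fix $o\in\Sigma$, and let $\delta$ be the diameter of the image of $\Sigma$. Given $z\in M$, let $x$ minimize $u+\frac1{2r}d(\cdot,z)^2$, and join $x$ to $z$ by a minimizing geodesic on $[0,r]$ with initial velocity $\xi$. By the first variation formula, $\xi=\nabla u(x)+y$ with $y$ normal. Thus $z=\Phi_r(x,y)$ with $(x,y)\in A_r$, and $\big|r|\xi|-d(o,z)\big|\le\delta$.

Put $w_r(s)=\min\{w(s'):s'\ge0,\ |s'-s|\le\delta/r\}$. The area formula and Lemma \ref{lem Jacobian} give
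$$r^{-N}\int_Mw_r\Big(\frac{d(o,z)}r\Big)\,dz\le\int_{A_r}w(|\xi|)\Big(\frac1r+\frac{\Delta u}n-\langle\sigma,y\rangle\Big)_+^n.$$
As $r\to\infty$, the left side tends to $\theta\int_{\R^N}w(|\xi|)\,d\xi$. If $r\ge1$, $(x,y)\in A_r$ and $|\xi|\le R$, then taking $x'=o$ gives $u(x)\le u(o)+R\delta+\delta^2/2$. So the integral on the right is taken over a subset of a fixed compact set, and we may pass to the limit. Finally, rotate each fiber so that $-\langle\sigma,y\rangle=|\sigma|y_1$.
\end{proof}

We now concentrate the weight on the unit sphere, which removes the gradient of $u$ from the estimate.

\begin{lemma}\label{lem b}
Let $\Sigma$ be closed and connected, and let $b$ be a continuous function with $\int_\Sigma b=0$. Then
$$\theta|\Sp^n|\le\frac1{c_n}\int_\Sigma\E\,(b+|\sigma|T)_+^n.$$
\end{lemma}

\begin{proof}
By approximation we may assume that $b$ is smooth. Solve $\Delta u=nb$, and apply Lemma \ref{lem weight} with $l=\ell$ and $w\not\equiv0$ supported in $[1-\varepsilon,1]$. In polar coordinates the fiber integral is
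$$|\Sp^{\ell-1}|\int_0^1w\Big(\sqrt{|\nabla u|^2+\tau^2}\Big)\,\E(b+\tau|\sigma|T)_+^n\,\tau^{\ell-1}\,d\tau.$$
The expectation is an even convex function of $\tau$, so on $[0,1]$ it is largest at $\tau=1$. Also $\tau^{\ell-1}\le\tau$, because $\ell\ge2$. The fiber integral is therefore at most $|\Sp^{\ell-1}|\,\E(b+|\sigma|T)_+^n\int_0^1w(s)s\,ds$.

The left side in Lemma \ref{lem weight} is $\theta|\Sp^{n+\ell-1}|\int_0^1w(s)s^{n+\ell-1}ds$. Divide by $\int_0^1w(s)s\,ds$, let $\varepsilon\to0$, and use $|\Sp^{n+\ell-1}|=c_n|\Sp^n||\Sp^{\ell-1}|$, which follows from \eqref{exponent}.
\end{proof}

To optimize in $b$ we introduce a Lagrange multiplier. For $s\ge0$ let
$$\Psi(s)=\frac1{c_n}\min_{b\in\R}\big[\E(b+sT)_+^n-nc_{n-1}b\big].$$
The minimum is attained at the unique solution $b=\beta(s)$ of $\E(b+sT)_+^{n-1}=c_{n-1}$. The functions $\beta$ and $\Psi$ are continuous, and $\beta(1)=0$. For $s>0$ we have $\Psi'(s)=\frac n{c_n}\E[T(\beta(s)+sT)_+^{n-1}]$. In particular
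\begin{equation}\label{values}
\Psi(1)=1,\qquad\Psi'(1)=n,\qquad\Psi(0)=-(n-1)\Lambda=1-\frac n{p_{n,m}}.
\end{equation}

\begin{lemma}\label{lem Psi}
Let $p=p_{n,m}$. Then $\Psi(s)\le1+\frac np(s^p-1)$ for all $s\ge0$, with equality only at $s=0$ and $s=1$.
\end{lemma}

\begin{proof}
The main step is to show that $\log\Psi'$ is a concave function of $\log s$. Put $j=n-1$ and $q=\ell+j-1$. For $a>-1$ and $i\in\{j-1,j\}$ define
$$F_i(a)=\E(a+T)_+^i,\qquad V_i(a)=\frac{\E[T(a+T)_+^i]}{F_i(a)},$$
where $(a+T)_+^0$ is the indicator function of $\{a+T>0\}$. Write $V=V_j$, $L=F_j'/F_j$ and $e=1-V_{j-1}/V$.

Since $T$ is symmetric and $a+T$ increases with $T$, we have $0\le V_{j-1}<V$. Thus $0<e\le1$, and $e=1$ exactly when $j=1$ and $a\ge1$. The function $e$ is continuous, and smooth for $a\ne1$. As $a\to-1$ both $V_i$ tend to $1$, so $e\to0$. As $a\to\infty$ we have $aV_i\to i\,\E T^2$, so $e\to1/j$. From $F_j'=jF_{j-1}$ we obtain
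\begin{equation}\label{VL}
V'=-eVL,\qquad j/L=a+(1-e)V.
\end{equation}

Write $\beta(s)=sa$. Then $s^jF_j(a)=c_j$, so $s$ decreases from $\infty$ to $0$ as $a$ runs through $(-1,\infty)$, and $s=1$ corresponds to $a=0$. Moreover $\Psi'(s)=nc_jV(a)/c_n$, whence
$$\frac{d\log\Psi'}{d\log s}=j\,e(a).$$
So we must show that $e$ is non-decreasing.

The density of $T$ is proportional to $(1-t^2)^{(\ell-3)/2}$. Integration by parts gives $(\ell-1)\E[T\varphi(T)]=\E[(1-T^2)\varphi'(T)]$ for Lipschitz $\varphi$. Take $\varphi(t)=(a+t)_+^j$ and write $1-T^2=(1-a^2)+(a-T)(a+T)$. The result is
$$(1-a^2)L=qV-ja.$$
Multiplying by the second identity in \eqref{VL} yields
\begin{equation}\label{conic}
j=q(1-e)V^2+(q-j+je)\,aV.
\end{equation}
Differentiate \eqref{conic}, use the preceding identities, and then eliminate $aV$ by \eqref{conic}. For $a\neq1$ this gives
\begin{align}
(1-a^2)Ve'&=-2qe(1-e)V^2+\frac{q-j+je}{j}\big((1-je)aV+(1-e)V^2\big)\notag\\
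&=1-je-(1-e)\big(1+(q-1)e\big)V^2.\label{ode}
\end{align}
At a point with $a\ne1$, $e'=0$ and $e<1$, differentiating once more gives
$$(1-a^2)e''=-2(1-e)\big(1+(q-1)e\big)V'>0.$$

Suppose that $e'(a_0)\le0$ for some $a_0\in(-1,1)$. On this interval $e'$ can only cross zero upwards, so $e'<0$ on $(-1,a_0)$. This is impossible, since $e>0$ and $e\to0$ as $a\to-1$.

Suppose next that $j\ge2$ and $e'(a_0)\le0$ for some $a_0>1$. On $(1,\infty)$ the function $e'$ can only cross zero downwards, so $e$ decreases on $(a_0,\infty)$. But \eqref{ode} gives $e(a_0)<1/j$, which contradicts $e\to1/j$. If $j=1$, then $e$ is constant on $[1,\infty)$.

Hence $\log\Psi'$ is concave in $\log s$, and strictly so near $s=1$. Now let $D(s)=\Psi(s)-1-\frac np(s^p-1)$. By \eqref{values}, $D(0)=D(1)=D'(1)=0$, and by Rolle's theorem $D'(s_0)=0$ for some $s_0\in(0,1)$. The sign of $D'$ is that of $\log\Psi'(s)-\log(ns^{p-1})$, which is concave in $\log s$. Therefore $D'>0$ on $(s_0,1)$, and $D'<0$ on $(0,s_0)\cup(1,\infty)$. It follows that $D<0$ except at $0$ and $1$.
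\end{proof}

\begin{lemma}\label{lem exponent}
We have $1<p_{n,m}<5/3$, and $p_{n,m}=1+O(n^{-1}\log n)$ for fixed $m$.
\end{lemma}

\begin{proof}
Again let $j=n-1$. H\"older's inequality gives $\Lambda<1$, so $1<p_{n,m}\le1/\Lambda$. Since $c_n\le c_j$, we have $1/\Lambda\le c_j^{-1/j}$. For fixed $\ell$, $c_j$ is comparable to $j^{-(\ell-1)/2}$. This proves the asymptotic statement.

The bound $p_{n,m}<5/3$ is equivalent to $\Lambda>\frac35-\frac2{5j}$. A standard Gaussian variable can be written as $RT$, with $R>0$ independent of $T$. The moments of its positive part are
$$g_i=c_i\,\E R^i=\frac{2^{i/2}\,\Gamma(\frac{i+1}2)}{2\sqrt\pi}.$$
By H\"older's inequality for $R$, we have $\Lambda\ge\Lambda_*:=g_j^{(j+1)/j}/g_{j+1}$. For $j=1,2,3$ the values of $\Lambda_*$ are $1/\pi$, $\sqrt\pi/4$ and $\frac23(2/\pi)^{2/3}$. These exceed $\frac15$, $\frac25$ and $\frac7{15}$ respectively.

For $j\ge4$ we use Stirling's formula in the form $g_i=2^{-1/2}i^{i/2}\exp(-\frac i2-\delta_i)$, with $0<\delta_i<\frac1{12i}$. Together with $(j+1)\log(1+\frac1j)\le1+\frac1{2j}$, it gives
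$$\log\Lambda_*>-\frac12-\frac1j\Big(\frac{\log2}2+\frac14+\frac{j+1}{12j}\Big)>-\frac12-\frac{0.701}j.$$
Hence $\Lambda_*>0.6065-0.4252/j>0.6-0.4/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Lp}]
By H\"older's inequality and Lemma \ref{lem exponent}, it is enough to prove \eqref{Lp} for $p=p_{n,m}<n$. We write it as
\begin{equation}\label{Lp2}
\int_\Sigma|\sigma|^p\ge(\theta|\Sp^n|)^{p/n}|\Sigma|^{1-p/n}.
\end{equation}
The right side is strictly subadditive in $|\Sigma|$, so we may assume that $\Sigma$ is connected. Lemma \ref{lem b} with $b=0$ shows that $\sigma\not\equiv0$.

For $\kappa>0$ let $b_\kappa=\kappa\beta(|\sigma|/\kappa)$, so that $\E(b_\kappa+|\sigma|T)_+^{n-1}=\kappa^{n-1}c_{n-1}$. Then $b_\kappa>0$ for large $\kappa$, and $b_\kappa$ decreases to $-|\sigma|$ as $\kappa\to0$. By continuity we can choose $\kappa$ with $\int_\Sigma b_\kappa=0$. Lemmas \ref{lem b} and \ref{lem Psi}, followed by Young's inequality, give
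\begin{equation}\label{chain}
\begin{aligned}
\theta|\Sp^n|\le\int_\Sigma\kappa^n\Psi\Big(\frac{|\sigma|}\kappa\Big)
&\le\frac np\kappa^{n-p}\int_\Sigma|\sigma|^p-\Big(\frac np-1\Big)\kappa^n|\Sigma|\\
&\le|\Sigma|\Big(\frac1{|\Sigma|}\int_\Sigma|\sigma|^p\Big)^{n/p}.
\end{aligned}
\end{equation}
This is \eqref{Lp2}.
\end{proof}

\section{Proof of the Sobolev inequality}\label{sec Sobolev}

There is a weight for which the fiber integral in Lemma \ref{lem weight} has a closed form.

\begin{lemma}\label{lem closed form}
Let $\Sigma$ and $u$ be as in Lemma \ref{lem weight}, and put $b=\frac1n\Delta u$ and $A=\sqrt{1+|\nabla u|^2}$. Then
$$\theta|\Sp^n|\le\int_\Sigma\left(\frac{b+\sqrt{b^2+A^2|\sigma|^2}}{A^2}\right)^n.$$
\end{lemma}

\begin{proof}
Take $l=m$ and $w(s)=(1+s^2)^{-n-m/2}$, and let
$$I(b,s)=\int_\R(1+t^2)^{-n-\frac12}(b+st)_+^n\,dt.$$
After integrating out $y_2,\dots,y_m$ and rescaling $y_1$, the fiber integral becomes $CA^{-2n}I(b,A|\sigma|)$ with $C=C(n,m)>0$. The same computation gives
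$$\int_{\R^N}w(|\xi|)\,d\xi=CI(1,0)\int_{\R^n}(1+|z|^2)^{-n}dz=CI(1,0)\,2^{-n}|\Sp^n|.$$
It therefore suffices to prove, for $s\ge0$, that
\begin{equation}\label{I}
I(b,s)=I(1,0)\Big(\frac{b+\sqrt{b^2+s^2}}2\Big)^n.
\end{equation}

Write $(b,s)=R(\cos2\alpha,\sin2\alpha)$ with $0\le\alpha\le\pi/2$, and substitute $t=\tan(\chi+\alpha)$. Since $\cos(\chi+\alpha)\cos(\chi-\alpha)=\cos^2\alpha-\sin^2\chi$, we get
\begin{align*}
I(b,s)&=R^n\int_{|\chi|<\frac\pi2-\alpha}(\cos^2\alpha-\sin^2\chi)^{n-1}\cos(\chi-\alpha)\,d\chi\\
&=R^n\cos^{2n}\alpha\int_{-1}^1(1-v^2)^{n-1}\,dv.
\end{align*}
In the last step we dropped the odd part of $\cos(\chi-\alpha)$ and put $\sin\chi=v\cos\alpha$. As $R\cos^2\alpha=(b+R)/2$, this proves \eqref{I}.
\end{proof}

Write $2^*=\frac{2n}{n-2}$ and $Y_n=\frac{n(n-2)}4|\Sp^n|^{2/n}$. We use the following standard existence theorem (see \cite{Aubin}, and \cite{BN} for the Dirichlet problem). Let $\Omega$ be a compact connected Riemannian $n$-manifold with smooth, possibly empty, boundary, and let $P$ be a smooth function on $\Omega$. Suppose that
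$$Y=\inf_{0\ne f\in H_0^1(\Omega)}\frac{\int_\Omega(|\nabla f|^2+Pf^2)}{\|f\|_{2^*}^2}<Y_n.$$
Then the infimum is attained by a continuous function that vanishes on $\partial\Omega$ and is smooth and positive in the interior.

\begin{proof}[Proof of Theorem \ref{thm Sobolev}]
By subadditivity we may assume that $\Sigma$ is connected. Suppose that \eqref{Sob} fails. Then there is a compact connected smooth domain $\Omega\subset\Sigma$ on which, with $P=\frac{n(n-2)}4|\sigma|^2$, we have $Y<\theta^{2/n}Y_n\le Y_n$. Let $f$ be a minimizer.

If $Y=0$, then $f$ is constant, $\Omega$ is closed and $\sigma\equiv0$, contrary to Theorem \ref{thm Lp}. So $Y>0$, and we can rescale $f$ so that
$$-\Delta f+\frac{n(n-2)}4|\sigma|^2f=\frac{n(n-2)}4f^{2^*-1},\qquad Y=\frac{n(n-2)}4\Big(\int_\Omega f^{2^*}\Big)^{2/n}.$$
The function $u=f^{-2/(n-2)}$ has compact sublevel sets in the interior of $\Omega$. In the notation of Lemma \ref{lem closed form}, the equation for $f$ becomes
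$$b=\frac{A^2}{2u}-\frac{|\sigma|^2u}2,\qquad\text{and hence}\qquad\sqrt{b^2+A^2|\sigma|^2}=\frac{A^2}{2u}+\frac{|\sigma|^2u}2.$$
So the integrand in that lemma is exactly $u^{-n}=f^{2^*}$. We obtain $\int_\Omega f^{2^*}\ge\theta|\Sp^n|$, that is, $Y\ge\theta^{2/n}Y_n$. This is a contradiction. Sharpness is shown in the next section.
\end{proof}

\section{Equality case}\label{sec equality}

We begin with examples, which are of the conical type used in \cite{JK}. Given $\theta\in(0,1]$, choose a smooth concave function $\varphi$ with $\varphi(r)=r$ near $0$ and $\varphi'=\theta^{1/n}$ on $[1,\infty)$. The manifold
$$M=\big(\R^{n+1},\,dr^2+\varphi(r)^2g_{\Sp^n}\big)\times\R^{m-1}$$
has non-negative sectional curvature and asymptotic volume ratio $\theta$. The sphere $\Sigma=\{r=1\}\times\{0\}$ has $|\sigma|=\theta^{1/n}/\varphi(1)$ and $|\Sigma|=\varphi(1)^n|\Sp^n|$. It gives equality in \eqref{Lp} for all $p$, and in \eqref{Sob} for $f=1$.

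\begin{proof}[Proof of Theorem \ref{thm equality}]
When $|\sigma|$ is constant, the left side of \eqref{Lp} does not depend on $p$. So we only have to show that equality forces $|\sigma|$ to be constant.

If $p>p_{n,m}$, then equality holds in H\"older's inequality between the exponents $p_{n,m}$ and $p$, and the claim follows. If $p=p_{n,m}$, then $\Sigma$ is connected, by the strict subadditivity in \eqref{Lp2}, and equality holds throughout \eqref{chain}. By Lemma \ref{lem Psi}, $|\sigma|$ takes only the values $0$ and $\kappa$. Being continuous, it is constant.
\end{proof}

The known descriptions of equality in \eqref{FW} therefore apply to \eqref{Lp}. In Euclidean space $\Sigma$ is a round sphere \cite{Chen}. Under the hypotheses of \cite[Theorem 1.2]{JK}, it is embedded and umbilical, with parallel mean curvature vector.

\section{Optimality of the curvature assumption}\label{sec counter}

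We prove Theorem \ref{thm counter} by perturbing the Euclidean metric $g_0$ on $\R^{n+1}$. Equality holds in \eqref{Sob} for a hyperplane and the standard extremal function. We look for a perturbation with non-negative Ricci curvature that lowers the Sobolev quotient faster than it lowers $\theta^{2/n}$.

Use coordinates $(x,t)\in\R^n\times\R$, and put
$$j=n-1,\qquad\rho=|x|,\qquad\Pi=g_0-d\rho^2-dt^2,\qquad\psi=\Big(\frac2{1+\rho^2}\Big)^{j-1}.$$
Let $\mathcal L$ be the linearization of the Ricci tensor at $g_0$. To a symmetric tensor $\mathcal R$ we associate $W=\frac12(\tr\mathcal R)g_0-\mathcal R$. If $\mathcal R=\mathcal Lh$, then $\Div W=0$ by the Bianchi identity.

For an affine subspace $S$ of codimension two, with polar coordinates $(s,\vartheta)$ in its normal plane, let $h_S=-s^2d\vartheta^2$. This is the infinitesimal cone singularity along $S$. Write $g_S^\perp=ds^2+s^2d\vartheta^2$. Then $h_S+(1+\log s)g_S^\perp$ is the symmetrized derivative of $s\log s\,\partial_s$, so it is annihilated by $\mathcal L$. Hence, as distributions, $\mathcal Lh_S=\pi g_S^\perp\,\mathcal H^{j}|_S$.

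Let $\tau\in C_c^\infty(\R)$ be non-negative. Averaging over the subspaces $S=\{t=t_0,\ \langle x,v\rangle=0\}$, with $v\in\Sp^j$, and using $|\Sp^n|=\frac{2\pi}j|\Sp^{j-1}|$, we find a compactly supported measure $\mu_\tau$ such that
\begin{equation}\label{sheets}
\mathcal L\Big(\int h_S\,d\mu_\tau(S)\Big)=\mathcal R_\tau:=\frac{\tau(t)}\rho\Big(dt^2+\frac\Pi j\Big),\qquad|\mu_\tau|=\frac{2|\Sp^j|}{j|\Sp^n|}\int_\R\tau.
\end{equation}
Here $|\mu_\tau|$ is the total mass.

\begin{lemma}\label{lem tensor}
For large $n$ there are a locally integrable symmetric tensor $\mathcal R\ge0$ and a non-negative $\tau_\infty\in C_c^\infty(\R)$ with the following properties.
\begin{enumerate}
\item[(a)] $\Div W=0$ as a distribution, and $\mathcal R=\mathcal R_{\tau_\infty}$ outside a compact set.
\item[(b)] $W=W'+W''$, where $W''\ge0$, $W'$ is smooth with compact support, and
$$\int_{\{t=0\}}\psi\,W'(\partial_t,\partial_t)\,dx>|\Sp^j|\int_\R\tau_\infty.$$
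\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-negative $\eta\in C_c^\infty((-1,1))$ with $\eta(0)=1$. Constants below do not depend on $j$, and subscripts on $\phi$, $\nu$, $\tau$ that are variables denote partial derivatives. Define
\begin{gather*}
\phi=j^{-1}\eta\big(j^{1/2}(\rho-1)\big)\,\eta(j^{3/4}t),\qquad\omega=\phi_t^2,\qquad\nu=\rho\phi_\rho+(j-1)\phi-\rho\omega,\\
\tau(\rho,t)=\tau_0(t)+\int_0^\rho\Big(\phi_{tt}+\frac{(j-1)\omega-\nu_\rho}{\rho'}\Big)(\rho',t)\,d\rho'.
\end{gather*}
The integrand is $O(j^{1/2})$ and is supported in $|\rho'-1|\le j^{-1/2}$, $|t|\le j^{-3/4}$. So the integral is bounded by a constant $C_0$.

Choose a smooth $\tau_0$ with values in $[0,C_0+1]$, equal to $C_0+1$ for $|t|\le j^{-3/4}$ and to $0$ for $|t|\ge2j^{-3/4}$. Then $\tau\ge0$ everywhere, and $\tau\ge1$ on the support of $\phi$. For $\rho\ge2$, $\tau$ equals a function $\tau_\infty(t)$ with $\int\tau_\infty=O(j^{-3/4})$. Set
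$$\mathcal R=\frac1\rho\big(\omega\,d\rho^2+2\phi_t\,d\rho\,dt+\tau\,dt^2\big)+\Big(\frac{\tau+\omega}{\rho}+\frac{2\nu}{\rho^2}\Big)\frac\Pi j.$$
The first term is non-negative because $\tau\omega\ge\phi_t^2$. The second is non-negative for large $j$, because $\nu\ge-O(j^{-1/2})$ and $\nu$ vanishes off the support of $\phi$.

The associated tensor is
$$W=\Big(\frac\tau\rho+\frac\nu{\rho^2}\Big)d\rho^2-\frac{2\phi_t}\rho\,d\rho\,dt+\Big(\frac\omega\rho+\frac\nu{\rho^2}\Big)dt^2+\Big((j-1)\frac{\tau+\omega}\rho+(j-2)\frac\nu{\rho^2}\Big)\frac\Pi j.$$
For $\rho>0$, the $\rho$ and $t$ components of $\Div W$ are
$$\frac1\rho\Big(\tau_\rho-\phi_{tt}+\frac{\nu_\rho-(j-1)\omega}\rho\Big)\quad\text{and}\quad\frac1{\rho^2}\,\partial_t\big(\nu+\rho\omega-\rho\phi_\rho-(j-1)\phi\big),$$
and both vanish. Near the axis $\mathcal R=\mathcal R_{\tau_0}$, so $\Div W=0$ there by \eqref{sheets}. This proves (a).

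Let $W''=\frac\tau\rho\big(d\rho^2+\frac{j-1}j\Pi\big)$ and $W'=W-W''$. Then $\rho^jW'(\partial_t,\partial_t)=\partial_\rho(\rho^{j-1}\phi)$. Integration by parts gives
$$\frac1{|\Sp^j|}\int_{\{t=0\}}\psi\,W'(\partial_t,\partial_t)\,dx=(j-1)\int_0^\infty\Big(\frac{2\rho}{1+\rho^2}\Big)^j\phi(\rho,0)\,d\rho\ge c\,j^{-1/2},$$
since $2\rho/(1+\rho^2)\ge1-1/j$ on the support of $\phi$. For large $j$ this exceeds $\int\tau_\infty=O(j^{-3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm counter}]
Fix $n$ as in Lemma \ref{lem tensor}, and let $r$ be the distance from the origin. The notation $O(r^{-a})$ for a tensor includes the bounds $O(r^{-a-i})$ on its derivatives of order $i=1,2$.

\emph{Step 1: the linearized equation.} The tensor $\mathcal R-\mathcal R_{\tau_\infty}$ is integrable, has compact support, and satisfies the Bianchi identity. Its Newtonian potential $h_c=2(-\Delta)^{-1}(\mathcal R-\mathcal R_{\tau_\infty})$ therefore satisfies $\Div h_c=\frac12d\tr h_c$. Consequently $\mathcal Lh_c=-\frac12\Delta h_c=\mathcal R-\mathcal R_{\tau_\infty}$. By \eqref{sheets}, the tensor $h_c+\int h_S\,d\mu_{\tau_\infty}$ solves $\mathcal Lh=\mathcal R$.

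Average this solution over the rigid motions of $\R^{n+1}$, against a smooth probability density supported near the identity. We obtain a smooth tensor $h_1$ with $\mathcal Lh_1\ge0$. The average of $W''$ is non-negative, and the average of $W'$ is uniformly close to $W'$. So if the support of the density is small enough, Lemma \ref{lem tensor}(b) and \eqref{sheets} show that the tensor $W_1$ associated with $\mathcal Lh_1$ satisfies
\begin{equation}\label{gap}
\frac1{j|\Sp^n|}\int_{\{t=0\}}\psi\,W_1(\partial_t,\partial_t)\,dx>\frac12|\mu_{\tau_\infty}|.
\end{equation}

The average of $h_c$ is $O(r^{1-n})$. The average of the other term has the form $\int H(a,z-a)\,da$, over a bounded set of translations $a$. Here $H(a,\cdot)$ is an average of the tensors $h_S$ over linear subspaces $S$, with respect to a smooth density. It is therefore smooth away from the origin, is invariant in its Cartesian components under dilations, and annihilates $\partial_r$. Since $\tr h_S=-1$, it follows that
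$$h_1=r^2\gamma_1+O(r^{-1}),$$
where $\gamma_1$ is a smooth symmetric tensor on $\Sp^n$ with trace $-|\mu_{\tau_\infty}|$.

\emph{Step 2: strict positivity.} Let $\zeta(0)=0$ and $\zeta'(r)=1-(1+r^2)^{-1/4}$. Put $h_2=-2r\zeta\,g_{\Sp^n}$, which is smooth on $\R^{n+1}$ and equals $-2r^2g_{\Sp^n}+O(r^{-1/2})$. The radial and tangential eigenvalues of $\mathcal Lh_2$ are $n\zeta''/r$ and $\zeta''/r+2(n-1)\zeta'/r^2$. Hence, for some $c>0$,
$$\mathcal Lh_2\ge c\,\mathcal G,\qquad\mathcal G:=(1+r)^{-5/2}g_0+(1+r)^{-2}(g_0-dr^2).$$
Let $h=h_1+\kappa h_2$. Then $h=r^2\gamma+O(r^{-1/2})$ with $\gamma=\gamma_1-2\kappa g_{\Sp^n}$. By \eqref{gap} we can fix $\kappa>0$ so small that the tensor $W_h$ associated with $\mathcal Lh$ satisfies
\begin{equation}\label{gap2}
B_1:=\frac1{j|\Sp^n|}\int_{\{t=0\}}\psi\,W_h(\partial_t,\partial_t)\,dx>B_2:=-\frac12\tr\gamma.
\end{equation}

\emph{Step 3: the metric.} For small $\varepsilon>0$, the metric $g_\varepsilon=g_0+\varepsilon h$ is complete. Consider the remainder $\mathrm{Ric}(g_\varepsilon)-\varepsilon\mathcal Lh$. On $\{r\le1\}$ its norm is at most $C\varepsilon^2$. On $\{r\ge1\}$ it differs by at most $C\varepsilon^2r^{-5/2}$ from the corresponding remainder for the cone $dr^2+r^2(g_{\Sp^n}+\varepsilon\gamma)$. The latter has norm at most $C\varepsilon^2r^{-2}$, and it annihilates $\partial_r$, because the Ricci tensor of a cone does. Therefore
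$$\mathrm{Ric}(g_\varepsilon)\ge(c\kappa\varepsilon-C\varepsilon^2)\,\mathcal G>0$$
for small $\varepsilon$. As $g_\varepsilon$ is asymptotic to this cone, its asymptotic volume ratio is
\begin{equation}\label{theta}
\theta_\varepsilon=1-\varepsilon B_2+O(\varepsilon^2).
\end{equation}

\emph{Step 4: the Sobolev quotient.} On the hyperplane $\{t=0\}$ let $f=\psi^{1/2}$. For the Euclidean metric, $\int f^{2^*}=|\Sp^n|$ and $\int|\nabla f|^2=\frac{n(n-2)}4|\Sp^n|$. Let $Q_\varepsilon$ be the left side of \eqref{Sob} divided by $\|f\|_{2^*}^2$, computed with $g_\varepsilon$. Then $Q_0=Y_n$.

Since $|\sigma|\le C\varepsilon/(1+\rho)$, the mean curvature term contributes $O(\varepsilon^2)$. Writing $\bar h$ for the restriction of $h$ to the hyperplane, we thus have
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\log Q_\varepsilon=-\frac4{n(n-2)|\Sp^n|}\int_{\R^n}\langle\bar h,K\rangle,$$
where direct computation gives
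$$K=df\otimes df-\frac12\Big(|\nabla f|^2-\frac{(n-2)^2}4f^{2^*}\Big)g_0=\frac{n-2}{4(n-1)}\big(\nabla^2\psi-(\Delta\psi)g_0\big).$$

Integrate by parts twice. The expression $\Div\Div\bar h-\Delta\tr\bar h$ that appears is the linearized scalar curvature of the hyperplane. By the Gauss equation it equals $2W_h(\partial_t,\partial_t)$. Hence
$$(Q_\varepsilon/Y_n)^{n/2}=1-\varepsilon B_1+O(\varepsilon^2).$$
Together with \eqref{gap2} and \eqref{theta}, this gives $Q_\varepsilon<\theta_\varepsilon^{2/n}Y_n$ for small $\varepsilon$.

The strict inequality persists when $f$ is cut off at a large radius, because $\int f^2(1+\rho)^{-2}<\infty$. Finally, extend a disk containing the support of the cut-off function to a closed embedded hypersurface, and extend the function by zero.
\end{proof}

\end{document}
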